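\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=1.3in, right=1.3in]{geometry}
\usepackage{hyperref}

\newcommand{\mf}{\mathfrak}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tp}{{\mathsf{T}}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The symmetric chain property for posets with an $\mf{sl}_2$-action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Actions of $\mf{sl}_2$ establish the Sperner property for Young's lattice $L(m,n)$, for quotients of Boolean lattices, and for many intervals in the weak order. Harman, Rosas, Troutman, and Wu conjectured that an action whose raising and lowering operators both respect the order forces a symmetric chain decomposition. This would imply Stanley's 1980 conjecture on $L(m,n)$. We settle their conjecture: it is true for posets with at most four ranks and false for five. With five ranks it is NP-complete to decide whether a decomposition exists, even when the action is given.

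We also show that the conjecture fails for bounded self-dual posets on which the two operators are transposes of each other and have positive weight on every cover relation, as is the case for $L(m,n)$.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Let $P=P_0 \sqcup \cdots \sqcup P_r$ be a finite ranked poset. A \emph{symmetric chain} is a saturated chain from $P_i$ to $P_{r-i}$ for some $i \leq r/2$, and a \emph{symmetric chain decomposition} is a partition of $P$ into such chains. A poset with such a decomposition is \emph{Peck}, that is, rank symmetric, rank unimodal, and strongly Sperner. The Peck property has an algebraic characterization (see Section~\ref{sec:background} for conventions):

\begin{theorem}[Proctor \cite{Proctor}, following Stanley \cite{Stanley}]
\label{thm:proctor}
The poset $P$ is Peck if and only if there is an $\mf{sl}_2$-action $(E,F,H)$ on $\C P$ in which $E$ sends each element to a linear combination of the elements covering it.
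\end{theorem}

Stanley proved that the lattice $L(m,n)$ of partitions in an $m \times n$ box is Peck, and conjectured that it has a symmetric chain decomposition \cite{Stanley}; see \cite{Wen} for the case $m=6$ and for earlier work. Gaetz and Gao \cite{GG} used an $\mf{sl}_2$-action to show that the weak order on $S_n$ is Peck, and asked about symmetric chains there as well. Gaetz and Tung \cite{GT} extended this action to all $132$-avoiding intervals, a family which contains both $L(m,n)$ and $S_n$.

Peck posets need not have symmetric chain decompositions, but the actions met in practice have more structure than Theorem~\ref{thm:proctor} requires. Call an action as in that theorem \emph{strong} if, in addition, $F$ sends each element to a linear combination of the elements it covers. A symmetric chain decomposition gives a strong action, with one irreducible representation along each chain. The converse was recently proposed:

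\begin{conj}[Harman, Rosas, Troutman, and Wu \cite{HRTW}]
\label{conj:main}
A ranked poset admits a strong $\mf{sl}_2$-action if and only if it has a symmetric chain decomposition.
\end{conj}

Some special cases and relaxations are proved in \cite{HRTW}, where the conjecture is also tested on millions of random posets. Every quotient $B_n/G$ of a Boolean lattice by a permutation group has a strong action, obtained by restricting the usual one to $G$-invariants (compare \cite{Stanley-quotients}), and $L(m,n)$ is such a quotient. Conjecture~\ref{conj:main} would therefore imply Stanley's conjecture, as well as the conjecture of Canfield and Mason that every $B_n/G$ has a symmetric chain decomposition (see \cite{DMT}).

\subsection{Four ranks and five ranks}
We first show that a strong action does produce symmetric chains through any four symmetrically placed ranks.

\begin{theorem}
\label{thm:four}
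Suppose that $P$ admits a strong $\mf{sl}_2$-action, and let $0 \leq i<j<r/2$. Then the subposet $P_i \sqcup P_j \sqcup P_{r-j} \sqcup P_{r-i}$ has a symmetric chain decomposition. Moreover, Conjecture~\ref{conj:main} holds for all posets with at most four ranks.
\end{theorem}

This applies to every $L(m,n)$ and every $B_n/G$. By \cite{GT}, it also applies to every $132$-avoiding interval when it is ordered by the strong Bruhat covers between its elements. The bound of four ranks is sharp:

\begin{theorem}
\label{thm:five}
Conjecture~\ref{conj:main} is false. More precisely:
\begin{itemize}
\item[(a)] There is a poset with rank sizes $3,12,12,12,3$ which has a strong $\mf{sl}_2$-action with rational coefficients and no symmetric chain decomposition.
\item[(b)] Given a poset with five ranks, together with a strong $\mf{sl}_2$-action on it with rational coefficients, it is NP-complete to decide whether the poset has a symmetric chain decomposition.
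\end{itemize}
\end{theorem}

\subsection{Positive actions}
Call a strong action \emph{positive} if $F=E^\tp$ and the coefficient of $y$ in $Ex$ is a positive real number for every cover $x \lessdot y$. The action on $B_n/G$ is positive in the orthonormal basis of normalized orbit sums. Thus the restriction of Conjecture~\ref{conj:main} to positive actions would still imply the conjectures of Stanley and of Canfield and Mason. One could assume further that $P$ is self-dual and has a minimum and a maximum, as $B_n/G$ does. Even this version is false.

\begin{theorem}
\label{thm:positive}
There is a self-dual ranked poset with a minimum and a maximum which admits a positive $\mf{sl}_2$-action and has no symmetric chain decomposition.
\end{theorem}

\begin{remark}
These results do not decide Stanley's conjecture or the corresponding question for the weak order. They show that neither can be settled by a general theorem about strong or positive $\mf{sl}_2$-actions, in contrast with the Sperner property.
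\end{remark}

\subsection{Outline}
Section~\ref{sec:background} collects conventions and the results we quote. Section~\ref{sec:four} proves Theorem~\ref{thm:four} by means of a determinant identity. Section~\ref{sec:five} proves Theorem~\ref{thm:five}, and Section~\ref{sec:positive} proves Theorem~\ref{thm:positive}. These three sections can be read independently.

\section{Background and conventions} \label{sec:background}

\subsection{Chain decompositions and matchings}
In a ranked poset every cover relation joins consecutive ranks. If $|P_i|=|P_{i+1}|$, then any symmetric chain decomposition induces a perfect matching between $P_i$ and $P_{i+1}$. Indeed, a symmetric chain which meets the rank farther from the middle must also meet the other one. We will restrict these matchings using the following observation.

\begin{lem}
\label{lem:forced}
Let $X$ be a finite set and let $\nu:X \to \R$. If a permutation $\ph$ of $X$ satisfies $\nu(\ph(x)) \leq \nu(x)$ for all $x$, then $\nu(\ph(x))=\nu(x)$ for all $x$.
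\end{lem}
\begin{proof}
The two sides have the same sum over $X$.
\end{proof}

\subsection{Matroid intersection and Euler characteristics}
Let $W \subseteq \C^X$ be a subspace. For $A \subseteq X$ let $\rho_W(A)$ be the rank of the coordinate projection $W \to \C^A$. This is the rank function of a matroid, so it is submodular. We call $A$ a \emph{basis for $W$} if the projection is an isomorphism.

\begin{theorem}[Edmonds \cite{Edmonds}]
\label{thm:edmonds}
Two matroids of rank $k$ on $X$, with rank functions $\rho$ and $\rho'$, have a common basis if and only if $\rho(X \setminus A)+\rho'(A) \geq k$ for all $A \subseteq X$.
\end{theorem}

\begin{prop}[Quillen {\cite[Section 1]{Quillen}}]
\label{prop:quillen}
Let $\mathcal{V}$ be a finite poset, let $z \in \mathcal{V}$, and let $\psi:\mathcal{V} \to \mathcal{V}$ be order preserving with $x \geq \psi(x) \leq z$ for all $x$. Then the order complex of $\mathcal{V}$ is contractible. In particular $\sum_C (-1)^{|C|}=0$, where $C$ ranges over all chains of $\mathcal{V}$, including the empty one.
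\end{prop}

\subsection{Facts about $\mf{sl}_2$-representations}
An \emph{$\mf{sl}_2$-action} on the vector space $\C P$ with basis $P$ always has $H$ acting by $2i-r$ on $\C P_i$. It is thus given by maps $E_i:\C P_i \to \C P_{i+1}$ and $F_i:\C P_{i+1} \to \C P_i$ satisfying
\begin{equation}
\label{eq:relation}
E_{i-1}F_{i-1}-F_iE_i=(2i-r)I \qquad (0 \leq i \leq r).
\end{equation}
Here $I$ denotes an identity matrix, and undefined maps are zero.

Let $i \leq r/2$ and $i \leq j \leq r-i$. Decomposing $\C P$ into irreducibles shows that $E^{j-i}$ is injective on $\C P_i$, that $F^{r-i-j}$ is injective on $\C P_{r-i}$, and that
\begin{equation}
\label{eq:images}
E^{j-i}\,\C P_i=F^{r-i-j}\,\C P_{r-i}.
\end{equation}
Both sides are the intersection of $\C P_j$ with the sum of the irreducible components of highest weight at least $r-2i$.

\section{Symmetric chains through four ranks} \label{sec:four}

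As in Griggs's theorem on posets with the normalized matching property \cite{Griggs}, we match the two inner ranks and then extend by a common transversal. In our setting the inner matching cannot be chosen arbitrarily. The next proposition shows that the bad choices cancel in a determinant.

\begin{prop}
\label{prop:det}
Let $g:\C^X \to \C^Y$ be invertible and let $W \subseteq \C^X$ be a subspace. Call a bijection $\ph:X \to Y$ \emph{good} if it maps some basis for $W$ to a basis for $gW$. Then, for any fixed orderings of $X$ and $Y$,
\[
\det g=\sum_{\ph \text{ good}} \sgn(\ph) \prod_{x \in X} g_{\ph(x),x}.
\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Apply Proposition~\ref{prop:det} to $g=E^{r-2j}:\C P_j \to \C P_{r-j}$ and $W=E^{j-i}\,\C P_i$. By (\ref{eq:images}) we have $gW=F^{j-i}\,\C P_{r-i}$. Since $\det g \neq 0$, some good $\ph$ has $g_{\ph(x),x} \neq 0$, and hence $x<\ph(x)$, for all $x$.

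Let $A$ be a basis for $W$ such that $\ph(A)$ is a basis for $gW$. The square submatrix of $E^{j-i}$ with rows $A$ and columns $P_i$ is invertible. A nonzero term of its determinant matches each element of $P_i$ to an element of $A$ above it. Since the action is strong, $F^{j-i}$ likewise matches each element of $P_{r-i}$ to an element of $\ph(A)$ below it. Together with $\ph$, these matchings form the required decomposition.

This proves Conjecture~\ref{conj:main} for $r=3$. The case $r=0$ is trivial, and for $r=1$ we take a nonzero term of $\det E_0$. For $r=2$, the Cauchy--Binet formula for $\det(E_1E_0) \neq 0$ gives a subset of $P_1$ which can be matched to both $P_0$ and $P_2$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:det}}
The inclusion--exclusion below is modeled on Reineke's solution of the Harder--Narasimhan recursion \cite{Reineke}.

\begin{proof}[Proof of Proposition~\ref{prop:det}]
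Let $k=\dim W$. Call a pair of sets $A \subseteq X$ and $B \subseteq Y$ with $|A|=|B|$ \emph{violating} if
\[
\rho_W(X \setminus A)+\rho_{gW}(B)<k.
\]
For such a pair, $\dim (W \cap \C^A)=k-\rho_W(X \setminus A)>\rho_{gW}(B)$. Hence there is a nonzero $v \in W \cap \C^A$ such that $gv$ vanishes on $B$. The submatrix $g_{B,A}$ is therefore singular.

For a bijection $\ph$, put $h(A)=\rho_W(X \setminus A)+\rho_{gW}(\ph(A))-k$. Let $\mathcal{V}_\ph$ be the family of sets $A$ with $h(A)<0$, ordered by inclusion. By Theorem~\ref{thm:edmonds}, $\ph$ is good if and only if $\mathcal{V}_\ph$ is empty. Suppose that it is nonempty, and let $Z$ minimize $h$. Since $h$ is submodular,
\[
h(A \cap Z) \leq h(A)+h(Z)-h(A \cup Z) \leq h(A).
\]
Thus $A \mapsto A \cap Z$ maps $\mathcal{V}_\ph$ to itself, and Proposition~\ref{prop:quillen} applies. It follows that the sum of $(-1)^m$ over all chains $A_1 \subsetneq \cdots \subsetneq A_m$ in $\mathcal{V}_\ph$, with $m \geq 0$, equals $1$ if $\ph$ is good and $0$ otherwise.

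Multiply this identity by $\sgn(\ph)\prod_x g_{\ph(x),x}$ and sum over all bijections $\ph$. The empty chain contributes $\det g$. Group the remaining terms by the sequence of pairs $(A_t,B_t)$, where $B_t=\ph(A_t)$. Whether these pairs are violating does not otherwise depend on $\ph$, so each group is a sum over \emph{all} bijections with $\ph(A_t)=B_t$ for $t=1,\ldots,m$. Up to sign, this sum is a product of minors of $g$, one of which is $\det g_{B_1,A_1}=0$.
\end{proof}

\section{A counterexample with five ranks} \label{sec:five}

Let $X=S \sqcup T$, where $S=\{s_i^+,s_i^- \: | \: i=1,2,3\}$ and $T=\{t_i^+,t_i^- \: | \: i=1,2,3\}$. We define two total orders on $X$. Both list the four elements with subscript $1$, then those with subscript $2$, and then those with subscript $3$. Within each group,
\[
s_i^- <_1 t_i^- <_1 t_i^+ <_1 s_i^+ \qquad \text{and} \qquad t_i^+ <_2 s_i^+ <_2 s_i^- <_2 t_i^-.
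\]
Let $\Gamma$ be the poset with ranks
\[
\{\beta_1,\beta_2,\beta_3\}, \quad X \times \{1\}, \quad X \times \{2\}, \quad X \times \{3\}, \quad \{\gamma_1,\gamma_2,\gamma_3\}
\]
and the following cover relations:
\begin{itemize}
\item $\beta_1 \lessdot (x,1)$ for all $x$, and $\beta_2,\beta_3 \lessdot (x,1)$ for $x \in S$;
\item $(x,1) \lessdot (y,2)$ if $x \leq_1 y$;
\item $(y,2) \lessdot (x,3)$ if $x \leq_2 y$;
\item $(x,3) \lessdot \gamma_1$ for all $x$, and $(x,3) \lessdot \gamma_2,\gamma_3$ for $x \in T$.
\end{itemize}

\begin{prop}
\label{prop:gamma}
The poset $\Gamma$ admits a strong $\mf{sl}_2$-action with rational coefficients.
\end{prop}

We first deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:five}]
(a) By Lemma~\ref{lem:forced}, the only perfect matching between two consecutive copies of $X$ is the identity. In a symmetric chain decomposition, the chains through $\beta_2$ and $\beta_3$ would therefore both pass through $S \times \{3\}$. Both would then have to end at $\gamma_1$, which is impossible.

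(b) The problem is clearly in NP, and we reduce from 3-SAT. Take one copy of $\Gamma$ for each clause. For each variable, with occurrences $o_1,\ldots,o_q$, arrange new labels $a_{o_1},b_{o_1},\ldots,a_{o_q},b_{o_q}$ in this cyclic order, and write $w'$ for the successor of $w$. For each label $w$ add three elements, of ranks $1$, $2$, and $3$, with covers
\[
(w,1) \lessdot (w,2) \lessdot (w,3), \qquad (w,1) \lessdot (w',2).
\]
For each occurrence $o$, take $\beta_3$ and $\gamma_3$ in the copy of $\Gamma$ belonging to its clause. Add the cover $\beta_3 \lessdot (a_o,1)$. Also add $(b_o,3) \lessdot \gamma_3$ if $o$ is unnegated, and $(a_o,3) \lessdot \gamma_3$ if $o$ is negated.

This poset has a strong action which can be written down in polynomial time. It is the direct sum of the actions on the copies of $\Gamma$ and of the irreducible representations on the chains $(w,1) \lessdot (w,2) \lessdot (w,3)$.

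For each variable, the covers between ranks $1$ and $2$ form an even cycle, which has exactly two perfect matchings. Given a symmetric chain decomposition, call the variable true if the matching $w \mapsto w'$ is used, and false if the identity is used. By the argument for (a), the chain through each $\beta_3$ must leave its copy of $\Gamma$ through some $(a_o,1)$. It reaches $(b_o,3)$ if the variable is true and $(a_o,3)$ if it is false. Since the chain continues to rank $4$, the literal $o$ is satisfied.

Conversely, a satisfying assignment determines matchings between the three middle ranks, and these join $\beta_3$ to $\gamma_3$ through a satisfied literal of each clause. In each copy of $\Gamma$, join $\beta_2$ to $\gamma_1$ through an element of $S$, and join $\beta_1$ to $\gamma_2$ through an element of $T$. The result is a symmetric chain decomposition.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:gamma}}
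We factor one matrix into triangular matrices in two different orders. Passing from the middle rank to a neighboring one then exchanges the two factors, as in a step of Rutishauser's LR algorithm \cite{Rutishauser}.

Let $\eps_1,\eps_2,\eps_3$ be the standard basis of $\Q^3$, let $\one=(1,1,1)^\tp$, and put
\[
u_1=(4,1,1)^\tp, \qquad u_2=(3,4,1)^\tp, \qquad u_3=(3,3,4)^\tp,
\]
so that $u_i^\tp \one=2i+4$. Assign a vector $v_x$ and a weight $\lambda_x$ to each $x \in X$:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
x & t_i^+ & t_i^- & s_i^+ & s_i^- \\ \hline
v_x & \eps_i & \eps_i & u_i & u_i \\
\lambda_x & 3 & -1 & \frac{1}{2i+4} & -\frac{1}{2i+4}
\end{array}
\]
The sum of $\lambda_xv_xv_x^\tp$ over the $i$-th group is $2\eps_i\eps_i^\tp$. Let $V$ be the $X \times 3$ matrix with rows $v_x^\tp$, and let $\Lambda=\diag(\lambda_x)$. Then $V^\tp \Lambda V=2I$. Put
\[
G=I+VV^\tp\Lambda,
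\]
so that $\det G=\det(I+V^\tp\Lambda V)=27$. Given a total order $<$ on $X$, define
\[
M_x=I+\sum_{y<x}\lambda_yv_yv_y^\tp.
\]

\begin{lem}
\label{lem:LU}
Suppose that every $M_x$ is invertible. Then $G=LU$, where $L$ is lower unitriangular and $U$ is upper triangular with respect to $<$. The matrices $A=L^{-1}V$ and $B=V^\tp\Lambda L$ satisfy
\[
UL=I+AB, \qquad BA=2I.
\]
Row $x$ of $A$ is $(M_x^{-1}v_x)^\tp$, and column $x$ of $B$ is a multiple of $M_x^{-1}v_x$.
\end{lem}
\begin{proof}
Let $J=\{y \: | \: y<x\}$. Then $G_{JJ}=I+V_JV_J^\tp\Lambda_J$ and $M_x=I+V_J^\tp\Lambda_JV_J$ have the same determinant. All leading principal minors of $G$ are therefore nonzero, and the factorization exists. The two identities follow from $UL=L^{-1}GL$ and $V^\tp\Lambda V=2I$.

Since $L^{-1}G$ is upper triangular, row $x$ of $L^{-1}$ is $(-G_{xJ}G_{JJ}^{-1},1,0)$. We have $G_{JJ}V_J=V_JM_x$, so row $x$ of $A$ is
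\[
v_x^\tp-v_x^\tp V_J^\tp\Lambda_JV_JM_x^{-1}=v_x^\tp M_x^{-1}.
\]
Next, $V^\tp\Lambda G=3V^\tp\Lambda$ gives $B=3V^\tp\Lambda U^{-1}$. Since $GU^{-1}$ is lower triangular, column $x$ of $U^{-1}$ is a multiple of the column with blocks $-G_{JJ}^{-1}G_{Jx}$, $1$, and $0$. So column $x$ of $B$ is a multiple of
\[
\lambda_xv_x-\lambda_xV_J^\tp\Lambda_JV_JM_x^{-1}v_x=\lambda_xM_x^{-1}v_x. \qedhere
\]
\end{proof}

\begin{lem}
\label{lem:orders}
For both $<_1$ and $<_2$, every $M_x$ is invertible. The vector $M_x^{-1}v_x$ is a multiple of $\one$ for all $x \in T$ in the order $<_1$, and for all $x \in S$ in the order $<_2$.
\end{lem}
\begin{proof}
At the start of the $i$-th group, $M_x$ is diagonal, with its first $i-1$ entries equal to $3$ and the others equal to $1$. At that point $M_x\one=u_i-3\eps_i$ and $M_x^{-1}u_i=\one+3\eps_i$. Passing an element $x$ adds $\lambda_x(v_x^\tp\one)v_x$ to $M_x\one$, and multiplies $\det M_x$ by $p_x=1+\lambda_xv_x^\tp M_x^{-1}v_x$. For $<_1$ this gives
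\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
x & s_i^- & t_i^- & t_i^+ & s_i^+ \\ \hline
M_x\one & u_i-3\eps_i & -3\eps_i & -4\eps_i & -\eps_i \\
p_x & -\frac{6}{i+2} & \frac43 & \frac14 & -\frac{3(i+2)}{2}
\end{array}
\]
and for $<_2$ it gives
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
x & t_i^+ & s_i^+ & s_i^- & t_i^- \\ \hline
M_x\one & u_i-3\eps_i & u_i & 2u_i & u_i \\
p_x & 4 & 2 & \frac12 & \frac34
\end{array}
\]
In each table the last $p_x$ is determined by the fact that the four have product $3$. All $p_x$ are nonzero, and in the two middle columns $M_x\one$ is a nonzero multiple of $v_x$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gamma}]
For $j=1,2$, let $L_j,U_j,A_j,B_j$ be the matrices of Lemma~\ref{lem:LU} for the order $<_j$. Identify both $\beta_1,\beta_2,\beta_3$ and $\gamma_1,\gamma_2,\gamma_3$ with the basis $\one,\ \eps_1-\eps_2,\ \eps_2-\eps_3$ of $\Q^3$. Define
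\begin{align*}
E_0&=A_1, & E_1&=L_1, & E_2&=2U_2, & E_3&=2B_2, \\
F_0&=2B_1, & F_1&=2U_1, & F_2&=L_2, & F_3&=A_2.
\end{align*}
The five relations (\ref{eq:relation}) read
\begin{gather*}
-2B_1A_1=-4I, \qquad 2A_1B_1-2U_1L_1=-2I, \qquad 2L_1U_1-2L_2U_2=0, \\
2U_2L_2-2A_2B_2=2I, \qquad 2B_2A_2=4I,
\end{gather*}
and all of them hold by Lemma~\ref{lem:LU}.

By triangularity, $E_1,F_1,E_2,F_2$ are supported on covers of $\Gamma$. For $x \in T$, row $x$ of $A_1$ is a multiple of $\one^\tp$, so $(x,1)$ does not occur in $E\beta_2$ or $E\beta_3$. Column $x$ of $B_1$ is a multiple of $\one$, so $F(x,1)$ is a multiple of $\beta_1$. In the same way, for $x \in S$ the element $(x,3)$ does not occur in $F\gamma_2$ or $F\gamma_3$, and $E(x,3)$ is a multiple of $\gamma_1$. Hence the action is strong.
\end{proof}

\section{A counterexample with a positive action} \label{sec:positive}

We construct two actions with $F=E^\tp$. The first carries an obstruction like that of $\Gamma$, but may have negative coefficients. The second has very large positive coefficients. We then combine them as the antisymmetric and symmetric parts of a single action, as in the spectral decomposition of a $2$-lift of a graph \cite{BL}.

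In this section ranks are indexed by their \emph{level} $m$, on which $H$ acts by $2m$. We now let $X=S \sqcup T$ have $24$ elements, where
\[
S=S_0 \sqcup S_1 \sqcup S_2 \sqcup S_3, \qquad T=T_0 \sqcup T_1 \sqcup T_2 \sqcup T_3, \qquad |S_i|=|T_i|=3.
\]
Fix an involution $\tau$ of $X$ which exchanges each $S_i$ with $T_i$. Fix also a set $K \subset X$ consisting of one element of $T$ and two elements of $S$. Define ordered partitions of $X$ by
\begin{gather*}
\Pi_0=(T_0,\ S,\ T \setminus T_0), \qquad \Pi_1=(S,T), \qquad \Pi_2=(T_0,S_0,T_1,S_1,T_2,S_2,T_3,S_3), \\
\Pi_3=(T,S), \qquad \Pi_m=(X) \text{ for } m \geq 4.
\end{gather*}
A matrix position $(y,x)$ is \emph{$m$-allowed} if the block of $y$ in $\Pi_m$ comes no later than the block of $x$.

A \emph{half-action of length $b$} consists of subsets $Q_0=X,Q_1,\ldots,Q_b$ of $X$ and real $Q_{m+1} \times Q_m$ matrices $E_m$, for $0 \leq m<b$, such that $E_0^\tp E_0$ commutes with $\tau$ and, with $E_b=0$,
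\begin{equation}
\label{eq:half}
E_{m-1}E_{m-1}^\tp-E_m^\tp E_m=2mI \qquad (1 \leq m \leq b).
\end{equation}
We extend it to negative levels by $Q_{-m}=\tau Q_m$ and $E_{-m-1}=\tau E_m^\tp\tau$. Then (\ref{eq:half}) holds for all $|m| \leq b$. So $E$ and $F=E^\tp$ define an $\mf{sl}_2$-action on the space with basis $Q=\{(m,x) \: | \: x \in Q_m\}$.

\begin{prop}
\label{prop:signed}
For all sufficiently large $b$ there is a half-action $(Q,E)$ of length $b$, with $Q_m=X$ for $0 \leq m \leq 3$ and $Q_m=K$ for $4 \leq m \leq b$, in which each $E_m$ is supported on $m$-allowed positions.
\end{prop}

\begin{prop}
\label{prop:large}
For every $b$ and every $C>0$ there is a half-action $(Q',E')$ of length greater than $b$ with the following properties:
\begin{itemize}
\item[(a)] Its last set is a singleton, and its matrices are nonnegative and have no zero rows or columns.
\item[(b)] We have $Q'_m=X$ for $0 \leq m \leq b$. For $0 \leq m<b$, the entries of $E'_m$ exceed $C$ in all $m$-allowed positions and vanish elsewhere.
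\end{itemize}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
Take $(Q,E)$ from Proposition~\ref{prop:signed}. Let $C$ bound the absolute values of its entries, and take $(Q',E')$ from Proposition~\ref{prop:large}. Extend both to negative levels, so that $Q \subseteq Q'$.

Let $P$ be obtained from $Q'$ by replacing each $q \in Q$ with two copies $q^+$ and $q^-$. One element of $P$ covers another if the corresponding entry of $E'$ is nonzero. By Proposition~\ref{prop:large}(a), $P$ has a minimum and a maximum. The map $(m,x) \mapsto (-m,\tau x)$ shows that $P$ is self-dual.

Identify $\R P$ isometrically with $\R Q' \oplus \R Q$ by sending $q^\pm \mapsto (q,\pm q)/\sqrt2$ for $q \in Q$, and $q \mapsto (q,0)$ for $q \notin Q$. Then $E' \oplus E$ and its transpose define an $\mf{sl}_2$-action on $\C P$. The coefficient from an element over $q$ to an element over $p$ is
\[
\tfrac12(E'_{pq} \pm E_{pq}), \qquad \tfrac{1}{\sqrt2}E'_{pq}, \qquad \text{or} \qquad E'_{pq},
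\]
according as two, one, or none of $p,q$ lie in $Q$. Since $E'_{pq}>|E_{pq}|$ whenever $E_{pq} \neq 0$, this coefficient is positive on covers and zero elsewhere. The action is therefore positive.

Suppose that $P$ has a symmetric chain decomposition. Each of the levels $-3,\ldots,3$ consists of two copies of $X$, so the chains induce perfect matchings between consecutive ones. By Lemma~\ref{lem:forced}, the matching between levels $m$ and $m+1$ preserves the blocks of $\Pi_m$ for $m=0,1,2$. Each of these blocks lies in $S$ or in $T$, and the dual statement holds on negative levels. Thus, throughout levels $-3,\ldots,3$, each chain lies entirely over $S$ or entirely over $T$. Call it an \emph{$S$-chain} or a \emph{$T$-chain} accordingly.

Level $4$ has $|X|+|K|=27$ elements, and $12+2=14$ of them lie over $S$. Since $\Pi_3=(T,S)$, these $14$ cover only elements over $S$. So at least $14$ of the $S$-chains reach level $4$. Dually, at least $14$ of the $T$-chains reach level $-4$, and as they are symmetric they also reach level $4$. This gives $28$ disjoint chains through a level with $27$ elements, a contradiction.
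\end{proof}

\subsection{Half-actions from frames}
A \emph{frame} is a real $X \times k$ matrix $V$ with $V^\tp V=I$. If its rows are $v_x^\tp$, we write $\Sigma_V(J)=\sum_{x \in J}v_xv_x^\tp$ for $J \subseteq X$. For $g>0$, a \emph{$g$-step} from $V$ to a frame $V'$ is a real $X \times X$ matrix $U$ with
\[
U^\tp U=I+gVV^\tp, \qquad UU^\tp=I+gV'V'^\tp.
\]
Any $U$ satisfying the first equation is a $g$-step from $V$ to
\begin{equation}
\label{eq:next}
V'=(1+g)^{-1/2}\,UV=(1+g)^{1/2}\,(U^\tp)^{-1}V.
\end{equation}
Indeed, the two expressions agree because $U^\tp UV=(1+g)V$. They give $V'^\tp V'=I$ and $I+gV'V'^\tp=U(I+gVV^\tp)U^{-1}=UU^\tp$.

Write $c_a(m)=a(a+1)-m(m+1)$.

\begin{lem}
\label{lem:assemble}
Let $0<a<b$ be integers, and put $d=b(b+1)-a(a+1)$ and $g_m=d/c_a(m)$. Let $V_0,\ldots,V_a$ be frames with $\tau V_0=V_0$, and for $0 \leq m<a$ let $U_m$ be a $g_m$-step from $V_m$ to $V_{m+1}$. Index the columns of the frames by a $k$-element subset of $X$. Then
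\[
E_m=\begin{cases} \sqrt{c_a(m)}\,U_m, & 0 \leq m<a, \\ \sqrt{d}\,V_a^\tp, & m=a, \\ \sqrt{c_b(m)}\,I, & a<m<b \end{cases}
\]
is a half-action of length $b$.
\end{lem}
\begin{proof}
We have $E_m^\tp E_m=c_a(m)I+dV_mV_m^\tp$ for $0 \leq m \leq a$, and $E_{m-1}E_{m-1}^\tp=c_a(m-1)I+dV_mV_m^\tp$ for $1 \leq m \leq a$. For $a<m \leq b$ these two products are $c_b(m)I$ and $c_b(m-1)I$, since $d=c_b(a)$. In both cases the difference is $2mI$. Finally, $V_0V_0^\tp$ commutes with $\tau$.
\end{proof}

For a positive semidefinite matrix $A$, define
\[
f_g(A)=(1+g)A(I+gA)^{-1}=\frac{1+g}{g}\left(I-(I+gA)^{-1}\right).
\]

\begin{lem}
\label{lem:step}
Let $V$ be a frame, let $g>0$, and let $\Pi$ be an ordered partition of $X$. There is a frame $V'$ such that
\begin{equation}
\label{eq:step}
\Sigma_{V'}(J)=f_g(\Sigma_V(J))
\end{equation}
whenever $J$ is the union of an initial sequence of blocks of $\Pi$. For \emph{every} such $V'$ there is a $g$-step from $V$ to $V'$ which is block upper triangular with respect to $\Pi$.
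\end{lem}
\begin{proof}
Take a Cholesky factorization $I+gVV^\tp=U^\tp U$, with $U$ upper triangular in a total order refining $\Pi$, and define $V'$ by (\ref{eq:next}). Triangularity gives $V'_J=(1+g)^{1/2}(U_{JJ}^\tp)^{-1}V_J$ and $U_{JJ}^\tp U_{JJ}=I+gV_JV_J^\tp$. Therefore
\[
\Sigma_{V'}(J)=(1+g)V_J^\tp(I+gV_JV_J^\tp)^{-1}V_J=f_g(V_J^\tp V_J),
\]
which is (\ref{eq:step}). Any other solution $V''$ has $V_B''^\tp V''_B=V_B'^\tp V'_B$ for each block $B$. Hence $V''=OV'$ for a block diagonal orthogonal matrix $O$, and $OU$ is the required step from $V$ to $V''$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:signed}}

\begin{proof}[Proof of Proposition~\ref{prop:signed}]
We use Lemma~\ref{lem:assemble} with $k=3$ and $a=3$, so that
\[
g_0=d/12, \qquad g_1=d/10, \qquad g_2=d/6.
\]
Index the columns by $K$, with its element of $T$ first. The steps $U_0,U_1,U_2$ will come from Lemma~\ref{lem:step}, applied with $\Pi_0,\Pi_1,\Pi_2$, so they are supported on allowed positions. It suffices to arrange that $\Sigma_{V_3}(T)$ is a multiple of $\eps_1\eps_1^\tp$. For then the last two rows of $V_3^\tp$ vanish on $T$, which is the required condition on $E_3$. All limits below are taken as $b \to \infty$.

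\textbf{Step 0.} Choose $V_0=\tau V_0$ with $\Sigma_{V_0}(T_0)=\diag(\frac12,0,0)$ and $\Sigma_{V_0}(T \setminus T_0)=\diag(0,\frac12,\frac12)$. The partial sums along $\Pi_0$ are $\diag(\frac12,0,0)$, $\diag(1,\frac12,\frac12)$, and $I$. So Lemma~\ref{lem:step} gives a step to a frame $V_1$ with
\[
\Sigma_{V_1}(T)=\frac{1}{2+g_0}\diag(1+g_0,\,1,\,1).
\]

\textbf{Step 1.} For $\Pi_1=(S,T)$, Lemma~\ref{lem:step} gives a step from $V_1$ to any frame $V_2$ with $\Sigma_{V_2}(T)=D$, where
\[
D=I-f_{g_1}(\Sigma_{V_1}(S))=\diag(\sigma,\eta,\eta),
\]
\[
\sigma=\frac{1+g_0}{2+g_0+g_1} \to \frac{5}{11}, \qquad \eta=\frac{1}{2+g_0+g_1+g_0g_1} \to 0.
\]
We use this freedom as follows. Let $o_1,o_2,o_3$ be an orthonormal basis of $\R^3$ in which every vector has first coordinate $1/\sqrt3$, and put $w_i=D^{1/2}o_i$. Then $\sum_i w_iw_i^\tp=D$ and
\[
w_i=\sqrt{\sigma/3}\,(\eps_1+z_i), \qquad \text{where } z_i \perp \eps_1 \text{ and } z_i \to 0.
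\]
Define $Y_4=I$ and, for $i=1,2,3$,
\[
Y_i=\frac{i}{4}I+\Big(\frac{i}{4}+\frac{1}{g_2}\Big)\big(z_i\eps_1^\tp+\eps_1z_i^\tp\big).
\]
These matrices are chosen so that
\begin{equation}
\label{eq:aim}
(I+g_2Y_i)\,\eps_1=(1+ig_2/4)(\eps_1+z_i) \qquad (i=1,2,3).
\end{equation}
We have $Y_1 \to \frac14I$ and $Y_{i+1}-Y_i-w_iw_i^\tp \to \frac14I-\frac{5}{33}\eps_1\eps_1^\tp$, so these matrices are positive definite for large $b$. Every positive semidefinite $3 \times 3$ matrix is a sum of three matrices $vv^\tp$. We may therefore choose $V_2$ with
\begin{align*}
\Sigma_{V_2}(T_0)&=0, & \Sigma_{V_2}(S_0)&=Y_1, \\
\Sigma_{V_2}(T_i)&=w_iw_i^\tp, & \Sigma_{V_2}(S_i)&=Y_{i+1}-Y_i-w_iw_i^\tp \qquad (i=1,2,3).
\end{align*}
These eight matrices sum to $I$, and $\Sigma_{V_2}(T)=D$ as required.

\textbf{Step 2.} Apply Lemma~\ref{lem:step} to $V_2$ and $\Pi_2$ to obtain $V_3$. Clearly $\Sigma_{V_3}(T_0)=0$. For $i \geq 1$, the blocks preceding $T_i$ have sum $Y_i$. With $M=I+g_2Y_i$, it follows that
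\[
\Sigma_{V_3}(T_i)=f_{g_2}(Y_i+w_iw_i^\tp)-f_{g_2}(Y_i)=\frac{(1+g_2)\,M^{-1}w_iw_i^\tp M^{-1}}{1+g_2w_i^\tp M^{-1}w_i}.
\]
By (\ref{eq:aim}), $M^{-1}w_i$ is a multiple of $\eps_1$. Hence $\Sigma_{V_3}(T)$ is a multiple of $\eps_1\eps_1^\tp$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:large}}

\begin{lem}
\label{lem:positive-step}
Let $p$ be a vector with positive entries, let $g>0$, and let $\Pi$ be an ordered partition of its index set. Then $I+gpp^\tp=U^\tp U$ for a block upper triangular matrix $U$ whose entries in and above the diagonal blocks are all positive. One can choose $U$ to depend continuously on $(g,p)$.
\end{lem}
\begin{proof}
Let $B$ be the first block and $R$ its complement, and put $\kappa=1+g|p_B|^2$. Set
\[
U_{BB}=(I+gp_Bp_B^\tp)^{1/2}=I+\frac{g}{1+\sqrt{\kappa}}\,p_Bp_B^\tp, \qquad U_{BR}=\frac{g}{\sqrt{\kappa}}\,p_Bp_R^\tp.
\]
Both have positive entries. It remains to factor the Schur complement $I+(g/\kappa)p_Rp_R^\tp$, and we do so by induction on the number of blocks.
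\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:large}]
Let $\ell>b$. We use Lemma~\ref{lem:assemble} with $k=1$ and with $(\ell,2\ell)$ in place of $(a,b)$. Let $V_0$ be the unit vector with equal positive entries. Given a positive unit vector $V_m$, with $m<\ell$, take $U_m$ from Lemma~\ref{lem:positive-step} applied to $V_m$, $g_m$, and $\Pi_m$. The vector $V_{m+1}$ defined by (\ref{eq:next}) is again positive. The resulting half-action $(Q',E')$ satisfies (a), and for $m<\ell$ the matrix $E'_m$ is nonzero exactly in the $m$-allowed positions.

Now let $\ell \to \infty$. For each fixed $m$ we have $g_m \to 3$. By continuity and induction on $m$, each $U_m$ with $m<b$ converges to a matrix which is positive in all $m$-allowed positions. Since $E'_m=\sqrt{c_\ell(m)}\,U_m$ and $c_\ell(m) \to \infty$, property (b) holds for large $\ell$.
\end{proof}

\end{document}
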